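\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Lring}{\cL_{\mathrm{ring}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of definable completeness]{A short proof of definable completeness for $P$-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

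\begin{abstract}
Cubides Kovacsics and Delon proved that in a $P$-minimal field every definable nested family of non-empty closed and bounded sets has a common point. Johnson later found a much shorter argument, which we simplify further. The resulting proof uses no cell decomposition, no elementary extension and no uniformity in definable families. It therefore yields the theorem, and with it the extreme value property, for any expansion of a $p$-adically closed field whose definable subsets of the line are semi-algebraic, with no assumption on elementarily equivalent structures.
\end{abstract}

\maketitle

In an o-minimal expansion of a real closed field, a definable nested family of non-empty closed and bounded sets has a common point, even though the field need not be locally compact (see Miller \cite{Mil}). Cubides Kovacsics and Delon \cite[Theorem (A)]{CD} established the counterpart of this fact for the $P$-minimal fields of Haskell and Macpherson \cite{HM}. The purpose of this note is to give a short and elementary proof of their theorem.

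The proof needs less than $P$-minimality. Following Darni\`ere and Halupczok \cite{DH}, call an expansion $(K,\cL)$ of a $p$-adically closed field \emph{$p$-minimal} if every definable subset of $K$ is semi-algebraic. It is \emph{$P$-minimal} if all structures elementarily equivalent to it are $p$-minimal.

\begin{customthm}{(A)}
Let $(K,\cL)$ be $p$-minimal, for instance $P$-minimal. Then every definable downward directed family of non-empty closed and bounded subsets of $K$ has non-empty intersection. In particular this holds for definable nested families.
\end{customthm}

Two earlier proofs, both for $P$-minimal fields, are known to us. The original one \cite{CD} treats families of balls first. It then runs an induction on clustered cell decompositions \cite{CCL}, and ends by counting types in a large elementary extension. The second is due to Johnson \cite[Section 2]{Joh24}, who also passed from nested to directed families. It is the simplest earlier proof we know and the starting point of ours. (Acosta L\'opez \cite{Aco} proved a similar statement under a different hypothesis, namely $1$-h-minimality with algebraic $RV$.)

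Johnson's proof has two stages. In the first, he calls a ball good if it meets every member of the family, and shows by an induction on the radius that there are arbitrarily small good balls. This reduces the theorem to the boundedness of locally constant definable functions $f$ from the valuation ring to the value group. In the second stage he proves this boundedness by another induction, with another class of balls. There he needs one integer $n$ which is a Presburger modulus for all the sets $f(B)$, as $B$ ranges over balls, and he obtains it from the compactness theorem. The contradiction comes from the uniform continuity of $f$ modulo $2n$.

From Johnson we take the good balls, the function $r$ recording the radius of the smallest good ball around a point, and the idea of reducing $r$ modulo an integer to obtain uniform continuity. We make two changes. First, $r$ plainly has no maximum on any good ball. This observation replaces both inductions, and the second class of balls and the intermediate theorem disappear. Second, and this is the main point, we do not study the family of sets $r(B)$ at all. We consider instead the least jump of size at least $\delta$ that $r$ makes between two points of a ball of radius $\delta$. As $\delta$ varies, these jumps form a \emph{single} definable subset of the value group. Like the set of factorials, it is unbounded and eventually divisible by every positive integer, and so it cannot be semi-algebraic. Thus uniform moduli and the compactness theorem are not needed, which is why $p$-minimality suffices. To our knowledge the theorem is new in that generality. As noted in \cite{DH}, little is known about $p$-minimal fields, because the theory developed in \cite{HM} depends on the compactness theorem.

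The main application in \cite{CD} concerns the following property, introduced in \cite{DH}.

\begin{definition*}
The structure $(K,\cL)$ has the \emph{extreme value property} if every continuous definable function from a non-empty closed and bounded subset of $K$ to the value group attains a maximum.
\end{definition*}

\begin{customthm}{(B)}
Every $p$-minimal field has the extreme value property.
\end{customthm}

For $P$-minimal fields this is \cite[Theorem (B)]{CD}. Combined with \cite{DH}, it gives the remaining main results of \cite{CD}, on relative $P$-minimality and on cell preparation.

Section \ref{sec:prelim} fixes notation and proves three standard facts about definable sets in one variable. Theorem (A) and its consequences are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be a field which is elementarily equivalent, in the language of rings $\Lring$, to a finite extension $F$ of $\QQ_p$. The valuation rings $\cO_K$ and $\cO_F$ are defined by one parameter-free $\Lring$-formula. We write $v$ for the valuation, $\varpi$ for a uniformizer and $\Gamma_K$ for the value group. The latter is a $\ZZ$-group with least positive element $1=v(\varpi)$, so $\Gamma_K/n\Gamma_K$ is finite for every integer $n\geqslant 1$. The \emph{ball of radius} $\gamma\in\Gamma_K$ around $a\in K$ is
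\[
B_\gamma(a)\coloneqq\{x\in K : v(x-a)\geqslant\gamma\}.
\]
As the residue field is finite, it is a finite union of balls of radius $\gamma+1$.

From now on $(K,\cL)$ is a $p$-minimal expansion of $K$. \emph{Definable} means $\cL$-definable with parameters, where $\Gamma_K$ is treated as an additional sort with the discrete topology. \emph{Semi-algebraic} means $\Lring$-definable with parameters. In particular, $v^{-1}(\Delta)$ is semi-algebraic whenever $\Delta\subseteq\Gamma_K$ is definable.

Besides Hensel's lemma, the proof of Theorem (A) relies on one external result.

\begin{theorem}[Macintyre \cite{Mac}, Prestel--Roquette \cite{PR}]\label{thm:QE}
Every semi-algebraic subset of $K$ is a finite Boolean combination of sets of the form $\{x\in K : f(x)\text{ is an $n$-th power}\}$, with $f\in K[x]$ and $n\geqslant 1$. \qed
\end{theorem}

The following facts are known: see \cite{Clu} for (1) and (3), and \cite[Remark 2.5]{Joh24} for (2). We include proofs to make clear that they require only $p$-minimality.

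\begin{lemma}\label{lem:basic}
Let $\Delta\subseteq\Gamma_K$ be definable and non-empty, and let $c$ be a locally constant definable function from $\cO_K$ to a finite set.
\begin{enumerate}
\item If $\Delta$ is bounded above (resp.\ below), it has a maximum (resp.\ minimum).
\item There is $\delta\geqslant 0$ such that $c$ is constant on each ball of radius $\delta$ in $\cO_K$.
\item There is an integer $N\geqslant 1$ such that $\gamma+N\in\Delta$ for all sufficiently large $\gamma\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $v^{-1}(\Delta)$ and the finitely many fibres of $c$ are semi-algebraic. Once we fix $\Lring$-formulas defining them and quantify over the parameters, (1) and (2) become $\Lring$-sentences. These hold in $F$, because its value group is $\ZZ$ and $\cO_F$ is compact. Hence they hold in $K$.

For (3), describe $v^{-1}(\Delta)$ as in Theorem \ref{thm:QE}, and let $N$ be a common multiple of the exponents $n$ that occur. Let $f\neq 0$ be one of the polynomials that occur, and let $k$ be its order of vanishing at $0$. Then $f(\varpi^Nx)/(\varpi^{Nk}f(x))$ tends to $1$ as $x$ tends to $0$. By Hensel's lemma, $f(\varpi^Nx)/f(x)$ is therefore a non-zero $N$-th power for all $x\neq0$ of sufficiently large valuation. For such $x$ we get $x\in v^{-1}(\Delta)$ if and only if $\varpi^Nx\in v^{-1}(\Delta)$.
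\end{proof}

\section{Directed families and definable completeness}\label{sec:main}

\begin{definition}
A \emph{definable family} of subsets of $K$ is the family $\cF=(X_s)_{s\in S}$ of fibres of a definable set $X\subseteq S\times K$, where $S$ is a non-empty definable subset of a product of sorts. It is \emph{downward directed} if the intersection of any two members contains a member, and \emph{nested} if its members are linearly ordered by inclusion.
\end{definition}

Nested families are downward directed. The families considered in \cite{CD} are the decreasing ones indexed by a subset $S$ of $\Gamma_K$.

\begin{proof}[Proof of Theorem (A)]
Let $\cF$ be a definable downward directed family of non-empty closed and bounded subsets of $K$, and suppose that $\bigcap\cF=\emptyset$. After scaling, we may assume that some member of $\cF$ lies in $\cO_K$. Call a ball \emph{good} if it meets every member of $\cF$. By directedness, $\cO_K$ is good, and if a good ball is a finite union of balls, then one of these is good.

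\medskip

\emph{Step 1: The function $r$.} Each $x\in\cO_K$ lies outside some member of $\cF$. That member is closed, so $B_\gamma(x)$ is not good for large $\gamma$. By Lemma \ref{lem:basic}(1) we obtain a definable function
\[
r\colon\cO_K\to\Gamma_K,\qquad r(x)\coloneqq\max\{\gamma\geqslant 0 : B_\gamma(x)\text{ is good}\}.
\]
Thus $B_\gamma(x)$ is good exactly when $\gamma\leqslant r(x)$. It follows that $r$ is constant on $B_{r(x)+1}(x)$, so $r$ is locally constant.

Moreover, $r$ is unbounded above on every good ball $B\subseteq\cO_K$. Indeed, for $x\in B$ the good ball $B_{r(x)}(x)$ lies in $B$ and contains a good ball of radius $r(x)+1$, on which $r>r(x)$. So $r(B)$ has no maximum, and Lemma \ref{lem:basic}(1) applies.

\medskip

\emph{Step 2: The least large jump.} For $\delta\geqslant 0$ put
\[
h(\delta)\coloneqq\min\{r(y)-r(x) : x,y\in\cO_K,\ v(x-y)\geqslant\delta \text{ and } r(y)-r(x)\geqslant\delta\}.
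\]
The set on the right is non-empty: by Step 1 there is $x\in\cO_K$ with $r(x)\geqslant\delta$, and then $r$ is unbounded above on the good ball $B_\delta(x)$. So the minimum exists by Lemma \ref{lem:basic}(1). The set shrinks as $\delta$ grows, so $h$ is non-decreasing. Since $h(\delta)\geqslant\delta$, the image $H$ of $h$ is a cofinal definable subset of $\Gamma_K$.

\medskip

\emph{Step 3: The contradiction.} By Lemma \ref{lem:basic}(3) there is an integer $N\geqslant1$ such that $H$ contains both $\gamma$ and $\gamma+N$ for arbitrarily large $\gamma$. By Lemma \ref{lem:basic}(2) there is $\delta_0\geqslant 0$ such that $r$ is constant modulo $2N\Gamma_K$ on each ball of radius $\delta_0$ in $\cO_K$. Hence $h(\delta)\in 2N\Gamma_K$ for all $\delta\geqslant\delta_0$. As $h$ is non-decreasing, every element of $H$ above $h(\delta_0)$ lies in $2N\Gamma_K$. But $\gamma$ and $\gamma+N$ cannot both lie in $2N\Gamma_K$.
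\end{proof}

\begin{remark}
In Johnson's terminology, Theorem (A) says that balls are definably compact. In any structure, finite products of definably compact spaces are definably compact \cite[Section 3.1]{Joh18}. So, as in \cite[Proposition 2.6]{Joh24}, Theorem (A) extends to families of closed and bounded subsets of $K^n$.
\end{remark}

The extreme value property follows at once, essentially as in \cite{CD}.

\begin{proof}[Proof of Theorem (B)]
Let $U\subseteq K$ be non-empty, closed and bounded, and let $f\colon U\to\Gamma_K$ be definable and continuous. The sets $\{x\in U : f(x)\geqslant\gamma\}$, for $\gamma\in f(U)$, form a definable nested family of non-empty closed and bounded sets. By Theorem (A) they have a common point, and $f$ is maximal there.
\end{proof}

The other two main results of \cite{CD} are obtained, just as they are there, by combining Theorem (B) with the following theorem \cite[Theorems 1.3, 4.1 and 5.3]{DH}. We refer to \cite[Section 1]{CD} for the definition of classical cell preparation.

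\begin{theorem}[Darni\`ere--Halupczok]\label{thm:DH}
Suppose that $(K,\cL)$ is $P$-minimal and has the extreme value property. Then:
\begin{enumerate}
\item for every $d\geqslant 0$, each definable subset of $K\times\Gamma_K^d$ is semi-algebraic;
\item $(K,\cL)$ has classical cell preparation if and only if it has definable Skolem functions. \qed
\end{enumerate}
\end{theorem}

By Theorem (B), both conclusions hold in every $P$-minimal field. These are Theorems (C) and (D) of \cite{CD}.

Unlike Theorems (A) and (B), Theorem \ref{thm:DH} assumes full $P$-minimality. This leaves a question: is every definable subset of $K\times\Gamma_K^d$ semi-algebraic when $(K,\cL)$ is only $p$-minimal?

\end{document}
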